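\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hur}{Hur}
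\DeclareMathOperator{\Avg}{Avg}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Orthogonal Artin $L$-functions Modulo Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the central values of orthogonal Artin $L$-functions over $\F_q(t)$ modulo $\ell$-adic squares. Let $G$ be any finite group of order prime to $\ell$, and let $\rho$ be an absolutely irreducible orthogonal representation of $G$ over $\Q_\ell$ with nontrivial determinant. We prove that the unit part of $L(\frac12,\rho)$ is a square for half of the $G$-extensions in a balanced Hurwitz family, independently of the valuation and independently at different primes. The number of branch points tends to infinity first, and $q$ afterwards. We obtain the same law for class numbers of function fields of any fixed degree $d<\ell$ when $q\equiv 1 \bmod \ell$. The proof twists the Cohen--Lenstra moments by the character of the Weil representation. The twisted moments vanish for every large fixed $q$, by a vanishing theorem for the homology of two-coloured braid groups.
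\end{abstract}

\maketitle

\section{Introduction}

The Cohen--Lenstra--Martinet heuristics predict how often a class number is divisible by a given power of a prime $\ell$. Over $\F_q(t)$, much of this prediction is now a theorem when the discriminant tends to infinity first and $q$ afterwards. The method is due to Ellenberg, Venkatesh and Westerland \cite{EVW}, and it has been extended in several directions:
\begin{itemize}
\item Lipnowski and Tsimerman \cite{LT} allow an arbitrary eigenvalue of Frobenius, and Ellenberg, Li and Shusterman \cite{ELS} use such counts to study the vanishing of $L$-values.
\item Lipnowski, Sawin and Tsimerman \cite{LST} find the distribution of quadratic class groups when $\ell\mid q-1$.
\item Landesman and Levy \cite{LL} treat arbitrary Galois groups.
\end{itemize}

These results concern the cokernel of $F-\alpha$ on a Tate module, where $F$ is Frobenius and $\alpha$ is a scalar. The cokernel determines the valuation of the $L$-value $\det(F-\alpha)$, but it does not determine the unit part, to which every eigenvalue of $F$ contributes. If the genus is fixed and $q\to\infty$, the unit part can be studied by equidistribution in the monodromy group, as in \cite{Achter}. We know of no result in the literature on its distribution when the genus grows first.

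\subsection{$L$-values modulo squares}

The coarsest question about the unit part is whether it is a square. For \emph{symplectic} local systems on a curve, Abdurrahman and Venkatesh \cite{AV} showed, under some hypotheses, that the square class of the central value is given by a characteristic class. We consider \emph{orthogonal} local systems, which include the ones that govern Dedekind zeta functions and class numbers. We show that here the unit part is a square half of the time, and that this remains true after conditioning on the whole cokernel of $F-\alpha$.

\subsection{The Weil representation}

If $\alpha^2\equiv q \bmod \ell$, then $F/\alpha$ preserves the Weil pairing modulo $\ell$, and so it acts on the Weil representation of a finite symplectic group. When $F-\alpha$ is invertible, the trace of this action is, up to a fixed sign, the quadratic residue symbol of $\det(F-\alpha)$. The dimension of the Weil representation is only exponential in the genus, which is small enough to apply the Lefschetz trace formula over a fixed field. We multiply the usual moments by this trace, prove that the resulting \emph{twisted moments} vanish, and finish with a sieve.

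Weil representations of braid groups appear in the work of Goldschmidt and Jones on link invariants \cite{GJ}. Our topological input is closest to a vanishing theorem of Ellenberg and Shusterman \cite{ES} for braided vector spaces; see also Ma \cite{Ma}.

\subsection{Results}\label{results}

Fix a finite group $G$, a number $0<\eta\le 1$, and a finite set $\Sigma$ of odd primes not dividing $|G|$. For each $\ell\in\Sigma$ fix an absolutely irreducible orthogonal representation $\rho_\ell$ of $G$ over $\Q_\ell$ with $\det\rho_\ell\neq1$. Throughout, $q$ is prime to $|G|$ and to every $\ell\in\Sigma$.

Let $\Hur_{G,n}$ be the Hurwitz scheme of geometrically connected $G$-covers $C\to\PP^1$ with $n$ branch points, all in $\mathbb A^1$, and with a marked point above $\infty$. A \emph{family} is a connected component $Z$ of $\Hur_{G,n}/\F_q$ which is geometrically connected. We call $Z$ \emph{balanced} if each conjugacy class which occurs as a local monodromy occurs at least $\eta n$ times. This is automatic if only one class occurs. The symbols $\Prob$ and $\EE$ refer to a uniformly random $C\in Z(\F_q)$.

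We write $a\approx b$ for the following statement: for every $\delta>0$ there is a $Q$ such that, for each $q>Q$, we have $|a-b|<\delta$ for all balanced families over $\F_q$ with $n$ sufficiently large in terms of $q$. This is the order of limits used in \cite{EVW} and \cite{LST}.

Let $z$ lie in an unramified extension of $\Q_\ell$. For $z\ne0$, put $\sgn z=1$ if the unit $z/\ell^{v(z)}$ is a square and $\sgn z=-1$ if it is not. Put $\sgn 0=0$. We regard the central value $L(\frac12,\rho_\ell)$ attached to $C$ as an element of $\Q_\ell(\sqrt q)$.

\begin{thm}[Corollary \ref{central}]\label{main}
For every $(e_\ell)\in\{\pm1\}^\Sigma$,
$$\Prob\big(\sgn L(\tfrac12,\rho_\ell)=e_\ell\text{ for all }\ell\in\Sigma\big)\approx 2^{-|\Sigma|}.$$
In the same limit, these signs are independent of the valuations of the numbers $L(\frac12,\rho_\ell)$.
\end{thm}

We also obtain an explicit law for the reductions. Put $c(s)=\prod_{i\ge1}(1+s^{-i})^{-1}$, and
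$$p_s(0)=1-c(s),\qquad p_s(1)=p_s(-1)=\tfrac12c(s).$$

\begin{thm}[Corollary \ref{central}]\label{mainmod}
Let $s_\ell$ be the order of the residue field of $\Q_\ell(\sqrt q)$, and let $\chi_\ell$ be its quadratic character, with $\chi_\ell(0)=0$. For every $(e_\ell)\in\{0,\pm1\}^\Sigma$,
$$\Prob\big(\chi_\ell(L(\tfrac12,\rho_\ell))=e_\ell\text{ for all }\ell\in\Sigma\big)\approx\prod_{\ell\in\Sigma}p_{s_\ell}(e_\ell).$$
\end{thm}

When $\F_q$ contains the relevant roots of unity, the method applies to class numbers as well.

\begin{thm}[Corollary \ref{classnumbers}]\label{mainclass}
Let $d\geq3$, suppose that every $\ell\in\Sigma$ exceeds $d$, and restrict to $q$ which are prime to $d!$ and congruent to $1$ modulo every $\ell\in\Sigma$. Let $h$ be the class number of a random simply branched cover of $\PP^1_{\F_q}$ of degree $d$ which is split at $\infty$ and has $n$ branch points, $n$ even. Then for $(e_\ell)\in\{0,\pm1\}^\Sigma$,
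$$\Prob\Big(\Big(\frac h\ell\Big)=e_\ell\text{ for all }\ell\in\Sigma\Big)\approx\prod_{\ell\in\Sigma}p_\ell(e_\ell).$$
Moreover, the Legendre symbols modulo $\ell$ of the prime-to-$\ell$ parts of $h$ are jointly equidistributed, and independent of the $\Sigma$-part of the class group.
\end{thm}

For example, the class number of such a cubic field is congruent to $0$, $\pm1$, $\pm2$ modulo $5$ with limiting probabilities approximately $0.2067$, $0.3967$, $0.3967$. We do not separate two residues in the same square class, and we do not treat representations with trivial determinant.

\subsection{Plan of the paper}
\begin{itemize}
\item In \S2 we approximate the sign of $\det(1-\gamma)$ by characters of representations which have no invariants under a small symplectic subgroup.
\item In \S3 we prove a vanishing theorem for braid groups.
\item In \S4 we compute the ordinary and twisted moments on Hurwitz spaces.
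\item In \S5 we deduce the theorems above.
\end{itemize}

\section{Determinants and the Weil representation}

\subsection{Summary}
This section concerns one odd prime $\ell$ and uses no geometry. We express the sign of $\det(1-\gamma)$ through the Weil character and a pairing on the fixed points of $\gamma$. We then approximate it by twisted moments, with an error controlled by ordinary moments.

Let $E/\Q_\ell$ be unramified of degree $1$ or $2$, with ring of integers $\OO$ and residue field $k$. Put $s=|k|$, and let $\chi$ be the quadratic character of $k$, with $\chi(0)=0$. Let $T=\Z_\ell^{2g}$ carry a perfect alternating form $\langle\,,\rangle$. Put $\Lambda=T\otimes\OO$, $V=\Lambda/\ell\Lambda$, and
$$\Gamma=\{\gamma\in\GL(\Lambda):\ \gamma \bmod \ell\in\Sp(V)\}.$$
For $\gamma\in\Gamma$, let $K_\gamma$ be the kernel of $\gamma-1$ on $\Lambda_E/\Lambda$. By the Smith normal form, $K_\gamma$ is isomorphic to the Pontryagin dual of $\coker(\gamma-1)$. Multiplication by $\ell$ identifies $K_\gamma[\ell]$ with $V^\gamma$.

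\subsection{The sign of a determinant}

Choose $c\in k^\times$ such that $\mathrm{Tr}_{k/\F_\ell}(cx^2)\neq0$ for all $x\ne0$. This is possible: if $k\ne\F_\ell$, the nonzero elements of trace zero form one coset of $\F_\ell^\times$, and so lie in one square class. Let $W$ be the Weil representation of $\Sp(V)$ for the character $\psi(x)=\exp(2\pi i\,\mathrm{Tr}(cx)/\ell)$. It has dimension $s^g$. Write $\Theta$ for its character, viewed as a function on $\Gamma$.

We use the following formula of Thomas \cite[Theorem 1A and Remark 1.3]{Thomas}, which builds on work of Howe. If $r=\dim V^\gamma$, then
\begin{equation}\label{thomas}
\Theta(\gamma)=s^{r/2}\,\epsilon^{2g-r}\,\chi(\delta_\gamma).
\end{equation}
Here $\epsilon=s^{-1/2}\sum_{x\in k}\psi(x^2/2)$ has absolute value $1$, and $\delta_\gamma$ is the discriminant of the nondegenerate bilinear form $\langle(\gamma-1)v,w\rangle$ on $V/V^\gamma$.

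For $x\in K_\gamma$ and $y\in K_\gamma[\ell]$, choose lifts $\tilde x,\tilde y\in\Lambda_E$ and put
$$t_\gamma(x,y)=\langle(\gamma-1)\tilde x,\ \ell\tilde y\rangle \bmod \ell.$$
This is a version of the invariant $\psi$ of \cite[\S3.1]{LST}. Since $\gamma$ fixes the image of $\ell\tilde y$ in $V$, we have $\langle\gamma v,\ell\tilde y\rangle\equiv\langle v,\ell\tilde y\rangle$ for all $v\in\Lambda$. Hence $t_\gamma$ does not depend on the lifts. By the identity $\gamma\gamma'-1=\gamma(\gamma'-1)+(\gamma-1)$, it also follows that $\gamma\mapsto t_\gamma(x,y)$ is a homomorphism on the stabilizer of $(x,y)$. Finally, $t_{\beta\gamma\beta^{-1}}(\beta x,\beta y)=t_\gamma(x,y)$ for $\beta\in\Gamma$.

Fix a finite module $A=\bigoplus_{i=1}^a(\OO/\ell^{m_i})x_i$, with all $m_i\ge1$. For an injection $\iota:A\to K_\gamma$, define the $a\times a$ matrix
$$\tau(\gamma,\iota)=\big(t_\gamma(\iota x_i,\ \ell^{m_j-1}\iota x_j)\big)_{i,j}.$$
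The empty matrix has determinant $1$.

\begin{lemma}\label{sign}
If $\iota$ is an isomorphism, then
$$\sgn\det(1-\gamma)=s^{-a/2}\epsilon^{a-2g}\,\Theta(\gamma)\,\chi(\det\tau(\gamma,\iota)).$$
\end{lemma}

\begin{proof}
Write $\iota x_i=\ell^{-m_i}e_i$ with $e_i\in\Lambda$. The reductions of $e_1,\dots,e_a$ form a basis of $V^\gamma$. Extend them to a basis $e_1,\dots,e_{2g}$ of $\Lambda$, and put $m_i=0$ for $i>a$. The matrix
$$\big(\langle \ell^{-m_i}(\gamma-1)e_i,\ e_j\rangle\big)_{i,j\le 2g}$$
is integral, with determinant $\ell^{-\sum m_i}\det(1-\gamma)\det(\langle e_i,e_j\rangle)$. The last factor is the square of a unit, and $\sum m_i$ is the length of $K_\gamma$, which is the valuation of $\det(1-\gamma)$. So $\chi$ of this determinant is $\sgn\det(1-\gamma)$.

Modulo $\ell$, the entries with $i>a$ and $j\le a$ vanish. The two diagonal blocks are $\tau(\gamma,\iota)$ and a Gram matrix of the form defining $\delta_\gamma$. Now apply \eqref{thomas} with $r=a$.
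\end{proof}

\subsection{A sieve}

For a finite $\OO$-module $B$, let $N_B(\gamma)$ be the number of injections $B\to K_\gamma$. By duality it is also the number of surjections $\coker(\gamma-1)\to B$. For $B\supset A$, put
$$\Phi_B(\gamma)=s^{-a/2}\epsilon^{a-2g}\,\Theta(\gamma)\sum_{\iota:B\hookrightarrow K_\gamma}\chi(\det\tau(\gamma,\iota|_A)).$$
The function we wish to average is
$$u_A(\gamma)=|\Aut A|\cdot\mathbf 1[K_\gamma\cong A]\cdot\sgn\det(1-\gamma).$$
Write $\Avg_j$ for the average over all classes in $\Ext^1_\OO(k^j,A)$, with $B$ standing for the middle term of the extension. Put
$$w_j=s^{\binom j2}/|\GL_j(k)|,\qquad R_J=s^{J/2}w_J\Avg_JN_B.$$
The next lemma is a truncated, weighted form of the M\"obius inversion over extensions used by Sawin and Wood \cite{SW}.

\begin{lemma}\label{sieve}
For every $J\ge1$ we have, pointwise on $\Gamma$,
$$\Big|u_A-\sum_{j<J}(-1)^jw_j\Avg_j\Phi_B\Big|\le R_J,\qquad
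\Big||u_A|-\sum_{j<J}(-1)^jw_j\Avg_jN_B\Big|\le R_J.$$
\end{lemma}

\begin{proof}
For $\iota:A\hookrightarrow K_\gamma$, let $\nu(\iota)=\dim_k(K_\gamma/\iota A)[\ell]$. Then $\iota$ is an isomorphism if and only if $\nu(\iota)=0$, and $\dim V^\gamma\le a+\nu(\iota)$.

An injection $k^j\to K_\gamma/\iota A$ determines an extension $B$ of $k^j$ by $A$, by pullback. The injections $B\to K_\gamma$ which extend $\iota$ and induce the given map on $k^j$ form a torsor under $\Hom(k^j,A)$. This group has the same order as $\Ext^1(k^j,A)$. Hence, for any function $f$,
\begin{equation}\label{ext}
w_j\Avg_j\sum_{\iota:B\hookrightarrow K_\gamma}f(\iota|_A)=\sum_{\iota:A\hookrightarrow K_\gamma}f(\iota)\,s^{\binom j2}\gb{\nu(\iota)}{j},
\end{equation}
where $\gb{\nu}{j}$ is the number of $j$-dimensional subspaces of $k^\nu$.

The sum $\sum_{j<J}(-1)^js^{\binom j2}\gb{\nu}{j}$ equals $1$ if $\nu=0$. For $\nu\ge1$, induction on $J$ shows that it equals $(-1)^{J-1}s^{\binom J2}\gb{\nu-1}{J-1}$. This vanishes for $1\le\nu<J$, and for $\nu\ge J$ we have
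$$s^{\nu/2}\gb{\nu-1}{J-1}=s^{\nu/2}\,\frac{s^J-1}{s^\nu-1}\gb{\nu}{J}\le s^{J/2}\gb{\nu}{J}.$$
So if $|f(\iota)|\le s^{\nu(\iota)/2}$, the alternating sum of \eqref{ext} over $j<J$ is within $R_J$ of $\sum_{\nu(\iota)=0}f(\iota)$. Taking $f=1$ gives the second inequality. For the first, take $f(\iota)$ to be the right side of Lemma \ref{sign}, which satisfies the required bound by \eqref{thomas}.
\end{proof}

In \S4 the average of $N_B$ will be bounded in terms of $|\wedge^2_\OO B|$, so the following estimate makes $R_J$ small.

\begin{lemma}\label{tail}
We have $s^{J/2}w_J\Avg_J|\wedge_\OO^2B|=O_A(s^{-J/2})$.
\end{lemma}

\begin{proof}
Identify $\Ext^1(k^J,A)$ with $\Hom(k^J,A/\ell A)$, which has $s^{aJ}$ elements. At most $s^{at+tJ}$ of them have rank $t$. For such an extension, $\dim B/\ell B=J+a-t$ and $\ell B\subset A$. Therefore
$$|\wedge^2B|=s^{\binom{J+a-t}2}|\wedge^2(\ell B)|=O_A\big(s^{\binom J2+(a-t)J}\big).$$
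Summing over $t\le a$ gives $\Avg_J|\wedge^2B|=O_A(s^{\binom J2})$. Since $|\GL_J(k)|\ge s^{J^2}/2$, we have $w_Js^{\binom J2}\le 2s^{-J}$.
\end{proof}

\subsection{Representations without invariants}

Let $\xi$ be a character of the additive group of $a\times a$ matrices over $k$. For each injection $\iota:B\to\Lambda_E/\Lambda$, the map $\gamma\mapsto\xi(\tau(\gamma,\iota|_A))$ is a character of the stabilizer of $\iota$ in $\Gamma$, and these characters are compatible with conjugation. Inducing from one $\iota$ in each orbit gives a representation
$$M_{B,\xi}=\bigoplus_\iota L_\iota$$
of $\Gamma$ which permutes the lines $L_\iota$. It has finite image and dimension at most $|B|^{2g}$. Its character is $\sum_{\iota:B\hookrightarrow K_\gamma}\xi(\tau(\gamma,\iota|_A))$.

Thus $N_B$ is the character of $M_{B,1}$. By Fourier expansion of $\chi\circ\det$, the function $\Phi_B$ is a linear combination of the characters of the representations $W\otimes M_{B,\xi}$, with coefficients of absolute value at most $1$.

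\begin{prop}\label{noinv}
Suppose $T$ has an orthogonal direct summand $U\otimes P$, where $U$ is a unimodular symplectic lattice of rank $2h$ and $P$ is a unimodular quadratic lattice of odd rank $m$. Suppose $B$ is generated by $r$ elements and $h>2mr+8m^2$. Then $W\otimes M_{B,\xi}$ has no nonzero $\Sp(U)$-invariant vector.
\end{prop}

\begin{proof}
It suffices to find, for each $\iota$, a subgroup of $\Sp(U)$ which fixes $\iota$ and has no invariants in $W\otimes L_\iota$.

Lifts of $r$ generators of $\iota(B)$ lie in the $E$-span of $2r$ vectors of $T$. The projections of these vectors to $U\otimes P$ involve at most $2mr$ vectors of $U$. The orthogonal complement of the latter contains a unimodular sublattice $U'$ of rank $2h'$, where $h'=h-2mr$. The group $\Sp(U')$ fixes the lifts, so it acts trivially on $L_\iota$. We show that it has no invariants in $W$.

Regard $\bar P=P\otimes k$ as a quadratic space over $\F_\ell$, with form $\mathrm{Tr}(c(x,x))$. Its dimension $m'$ is at most $2m$. Since $m$ is odd, $P/\ell P$ is the sum of a hyperbolic space and a line. By the choice of $c$, the space $\bar P$ is then the sum of a hyperbolic space and a nonzero anisotropic space. So its totally isotropic subspaces have dimension at most $(m'-1)/2$.

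The restriction of $W$ to $\Sp(U')$ is a multiple of the Schr\"odinger model, which consists of the functions on $\bar P^{h'}$. The unipotent radical of the Siegel parabolic multiplies a function by the additive characters of the Gram matrix, and a Weyl element acts as a multiple of the Fourier transform. An invariant function and its Fourier transform are therefore both supported on the set $I$ of tuples which span a totally isotropic subspace. We have
$$|I|\le\ell^{m'^2+h'(m'-1)/2}.$$
If the function is nonzero, the uncertainty principle gives $|I|^2\ge\ell^{m'h'}$. This forces $h'\le2m'^2\le8m^2$, contrary to hypothesis.
\end{proof}

\section{A vanishing theorem for braid groups}

Let $\Br_n$ be the braid group, with standard generators $\sigma_1,\dots,\sigma_{n-1}$. For $b\le n$, let $\Br_b\subset\Br_n$ be the subgroup on the first $b$ strands. Ellenberg and Shusterman \cite{ES} deduce homological vanishing in a linear range from the vanishing of coinvariants, for tensor powers of a braided vector space. We need a statement which assumes no tensor structure, and in which only some of the strands are required to have no invariants.

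We use the Salvetti complex \cite{Salvetti}. It is a $K(\Br_n,1)$ with one cell of dimension $|I|$ for each $I\subset\{1,\dots,n-1\}$. The cells indexed by subsets of $I$ form a classifying space for the subgroup $\langle\sigma_i:i\in I\rangle$. In particular,
\begin{equation}\label{cells}
\sum_j\dim H_j(\Br_n,M)\le2^n\dim M
\end{equation}
for every representation $M$.

\begin{definition}
A \emph{coloured representation of weight $w$} is a finite-dimensional complex representation $M$ of $\Br_n$ with finite image, together with a decomposition $M=\bigoplus_SM_S$ over the $w$-element subsets $S\subset\{1,\dots,n\}$, such that $\beta M_S=M_{\beta S}$ for all $\beta\in\Br_n$. It is \emph{$b$-free} if $M_S^{\Br_b}=0$ whenever $S\supset\{1,\dots,b\}$.
\end{definition}

\begin{thm}\label{vanishing}
Let $M$ be a $b$-free coloured representation of weight $w$. Let $1\le D\le n$ and $m=\lfloor n/D\rfloor$. Then
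$$H_j(\Br_n,M)=0\qquad\text{for } j<\frac{w-bm}{3D}.$$
\end{thm}

\begin{proof}
We induct on $m$. If $m=1$, the range contains at most $j=0$, and it is empty unless $w>b$. In that case every $S$ has a translate containing $\{1,\dots,b\}$. So $M$ has no invariants, and since the image is finite it has no coinvariants.

Let $m\ge2$, and let $X$ be the Salvetti complex. For $1\le i<m$, let $X_i$ be the subcomplex of cells whose index set omits $iD$, and put $X'=\bigcup X_i$. A cell outside $X'$ has dimension at least $m-1$. Every $j$ in our range satisfies $j<(m+1)/3\le m-1$, so $H_j(X',M)\to H_j(X,M)$ is surjective. By the Mayer--Vietoris spectral sequence, it is enough to prove vanishing in the same range for each intersection of one or more of the $X_i$.

Such an intersection is a classifying space for $\Br_{n_1}\times\dots\times\Br_{n_t}$, where $t\geq2$ and the integers $m_i=\lfloor n_i/D\rfloor$ are positive with sum $m$. For each factor, take the crossed product of a suitable finite quotient with the algebra of functions on subsets of its strands. These algebras are semisimple, and $M$ is a module over their tensor product. So $M$ is a direct sum of external tensor products $M_1\boxtimes\dots\boxtimes M_t$ of nonzero coloured representations, whose weights $w_i$ have sum $w$.

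Each $M_i$ is $b$-free, because any $b$ consecutive strands can be moved to the first $b$ by conjugation in $\Br_n$. By induction and the K\"unneth formula, the homology of the external product vanishes in degrees below $\sum_i(w_i-bm_i)/3D=(w-bm)/3D$.
\end{proof}

Taking $D=\lceil2b/\eta\rceil$ gives the form we shall use.

\begin{cor}\label{linear}
There is a $\kappa=\kappa(b,\eta)>0$ such that, for large $n$, every $b$-free coloured representation of weight at least $\eta n$ has $H_j(\Br_n,M)=0$ for $j<\kappa n$.
\end{cor}

\section{Moments on Hurwitz spaces}

In this section we average the functions $N_B$ and $\Phi_B$ over a balanced family $Z$.

\subsection{The trace formula}

The scheme $\Hur_{G,n}$ is a fine moduli space, and is finite \'etale over the configuration space $\Conf_n$ of $\mathbb A^1$ over $\Z[1/|G|]$; see \cite[\S11]{LWZB}. Over $\C$ it corresponds to the action of $\Br_n$ on the $n$-tuples of nontrivial elements which generate $G$ and have product $1$.

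Choose a $G$-stable lattice in $\rho_\ell$, and denote it again by $\rho_\ell$. Since $\ell\nmid|G|$, its reduction is absolutely irreducible, and the invariant symmetric form can be scaled to be perfect. For a cover $C$, put
$$T_\ell=\big(T_\ell\mathrm{Jac}(C)\otimes\rho_\ell\big)^G.$$
The Weil pairing gives $T_\ell$ a perfect alternating form, which Frobenius $F$ multiplies by $q$. We have $L(z,\rho_\ell)=\det(1-q^{-z}F\mid T_\ell)$. By the Riemann--Hurwitz formula, the rank of $T_\ell$ in a balanced family lies between $\eta n-2\dim\rho_\ell$ and $n\dim\rho_\ell$.

For each $\ell$, fix a ring $\OO_\ell$ as in \S2, and let $\alpha_\ell\in\OO_\ell$ be any element with
$$\alpha_\ell^2\equiv q \bmod \ell,\qquad \OO_\ell=\Z_\ell[\alpha_\ell].$$
All estimates below are uniform in the $\alpha_\ell$. Twisting $T_\ell\otimes\OO_\ell$ by $\alpha_\ell^{-\deg}$ gives a homomorphism from $\pi_1(Z)$ to the group $\Gamma_\ell$ of \S2. It sends the Frobenius at $C$ to $\gamma_\ell=F/\alpha_\ell$.

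Let $M$ be a continuous complex representation of $\prod_\ell\Gamma_\ell$. After identifying $\C$ with $\overline\Q_{\ell'}$ for an auxiliary prime $\ell'$, we obtain a lisse sheaf on $Z$ with finite monodromy and trace function $\tr((\gamma_\ell)\mid M)$. Geometrically, this sheaf extends to the Hurwitz scheme over the Witt vectors of $\overline\F_q$. Ordered configuration space has a compactification with relative normal crossings boundary. So the cohomology of the geometric special fibre agrees with that of the complex fibre, by the comparison for finite \'etale covers in \cite[\S7]{EVW}.

In particular $Z$ corresponds to a braid orbit $\XX$ of tuples. Let $\widetilde M=\bigoplus_{x\in\XX}M_x$ be the representation of $\Br_n$ induced by $M$ from the stabilizer of a tuple. The Lefschetz trace formula, Poincar\'e duality and Deligne's bound give
\begin{equation}\label{trace}
\sum_{C\in Z(\F_q)}\tr\big((\gamma_\ell)\mid M\big)=\sum_{j\ge0}a_j,\qquad |a_j|\le q^{n-j/2}\dim H_j(\Br_n,\widetilde M),
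\end{equation}
where $a_j$ is the contribution of $H_c^{2n-j}$.

\subsection{Ordinary moments}

We quote two theorems. Let $H$ be a finite group generated by a union $c$ of conjugacy classes $c_1,\dots,c_v$. For positive integers $n_i$, let $Y(n_1,\dots,n_v)$ be the set of tuples which generate $H$ and have $n_i$ entries in $c_i$.
\begin{itemize}
\item[(A)] (Landesman--Levy \cite[Theorem 1.4.1]{LL}.) There are constants $I,J$ such that $H_j$ of the braid group with coefficients in $\Q[Y(n_1,\dots,n_v)]$ is unchanged when $n_i$ is increased by $1$, provided that $n_i>Ij+J$. With \eqref{cells}, this bounds the dimension by $C_H^{j+1}$ for all $n_1,\dots,n_v$.
\item[(B)] (Conway--Parker, Fried--V\"olklein and Ellenberg--Venkatesh--Westerland; see \cite[Theorems 2.5 and 3.1]{Wood}.) If all $n_i$ are large, the braid orbits on $Y(n_1,\dots,n_v)$ are distinguished by the lifting invariant. The invariants of two tuples with the same product differ by an element of a quotient $H_2(H,c)$ of $H_2(H,\Z)$. These constructions are functorial in $(H,c)$.
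\end{itemize}

For a finite $\OO_\ell$-module $B$, let $\mu(B)$ be the order of the kernel of $\wedge^2\alpha_\ell-q$ on $\wedge^2_{\Z_\ell}B$. Then
\begin{equation}\label{mu}
\mu(B)\le|\wedge^2_{\OO_\ell}B|,\qquad\text{with equality if }\ell B=0.
\end{equation}
This is clear if $\OO_\ell=\Z_\ell$. Otherwise let a prime denote Galois conjugation. After tensoring with $\OO_\ell$, the group $\wedge^2_{\Z_\ell}B$ becomes $\wedge^2_{\OO_\ell}B\oplus\wedge^2_{\OO_\ell}B'\oplus(B\otimes_{\OO_\ell}B')$. The operator acts on the three summands by $\alpha_\ell^2-q$, by its conjugate, and by $\alpha_\ell\alpha'_\ell-q$. The last is congruent to $-2q$ and so is a unit, which proves \eqref{mu}.

In the next proof, the components are labelled by the image of the Weil pairing, and the Frobenius action on them is read off from this label. This idea is due to Lipnowski and Tsimerman \cite[\S4]{LT}.

\begin{prop}\label{ordinary}
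Fix finite $\OO_\ell$-modules $B_\ell$. If $q$ and $n$ exceed constants depending only on the fixed data, then $|Z(\F_q)|=q^n(1+O(q^{-1/2}))$ and
$$\EE\prod_{\ell\in\Sigma}N_{B_\ell}(\gamma_\ell)=\prod_{\ell\in\Sigma}\mu(B_\ell)+O(q^{-1/2}).$$
The implied constants do not depend on $n$ or $Z$.
\end{prop}

\begin{proof}
Since $\OO_\ell=\Z_\ell[\alpha_\ell]$, the number $N_{B_\ell}(\gamma_\ell)$ counts the $\Z_\ell$-linear surjections $\phi_\ell:T_\ell\to B_\ell$ with $\phi_\ell F=\alpha_\ell\phi_\ell$. So we are counting the $\F_q$-points of a finite \'etale cover of $Z$. Geometrically, it corresponds to the $\Br_n$-set $Y$ of pairs $(x,(\phi_\ell))$ with $x\in\XX$ and each $\phi_\ell$ surjective. Formula \eqref{trace} applies to this cover in the same way, with $\widetilde M=\C[Y]$.

Put $N=\bigoplus_\ell\rho_\ell\otimes_{\Z_\ell}B_\ell$ and $H=N\rtimes G$. Let $c$ be the union of the classes occurring in $\XX$, and let $c'$ be the set of elements of $H$ which lift an element of $c$ and have the same order as it. By the Schur--Zassenhaus theorem, exactly one conjugacy class in $c'$ lies above each class in $c$. Let $Y'$ be the set of generating tuples in $c'^{\,n}$ with product $1$ which lie above $\XX$.

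The collections $(\phi_\ell)$ correspond to the $G$-equivariant surjections $H_1(C,\Z)\to N$. These classify the connected unramified $N$-covers of $C$ which are Galois over $\PP^1$ with the given action of $G$ on $N$. By Schur--Zassenhaus again, the Galois group of such a cover is $H$. We therefore have a surjection of $\Br_n$-sets $Y'\to Y$. Thus $\C[Y]$ is a summand of $\C[Y']$, and (A) shows that the terms with $j\geq1$ in \eqref{trace} contribute $O(q^{n-1/2})$.

The term $a_0$ is $q^n$ times the number of Frobenius-stable orbits on $Y$. Since $Z$ is balanced, (B) applies for large $n$. It bounds the number of orbits on $Y'$ by the order of the kernel of $H_2(H,c')\to H_2(G,c)$. The inclusion $G\to H$ splits this map. As $|N|$ and $|G|$ are coprime, $H_2(H,\Z)=H_2(G,\Z)\oplus(\wedge^2N)_G$. So the kernel is a quotient of
$$(\wedge^2N)_G=\bigoplus_\ell\wedge^2_{\Z_\ell}B_\ell,$$
where we have used that each $\rho_\ell$ is absolutely irreducible and orthogonal.

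Now let $\omega_\ell\in\wedge^2T_\ell$ be dual to the alternating form. The element $(\phi_\ell(\omega_\ell))_\ell$ of $\bigoplus\wedge^2_{\Z_\ell}B_\ell$ is constant on orbits. It takes every value once the $T_\ell$ have large rank. Indeed, write the desired value as a sum of decomposable elements and use one hyperbolic plane for each. Then use further planes, each with one basis vector sent to $0$, to make $\phi_\ell$ surjective.

Comparing with the upper bound, we see that this invariant is a bijection on orbits. Since $F\omega_\ell=q\omega_\ell$, Frobenius acts on it by $q^{-1}\wedge^2\alpha_\ell$. So there are $\prod\mu(B_\ell)$ stable orbits. Taking all $B_\ell=0$ gives the count of $Z(\F_q)$, and dividing gives the average.
\end{proof}

\subsection{Twisted moments}

We first find small symplectic groups inside the monodromy.

\begin{lemma}\label{local}
Suppose the first $2h+1$ entries of $x\in\XX$ all equal $t$. Fix $\ell\in\Sigma$, and let $P$ be the kernel of $t+1$ on $\rho_\ell$. Then $T_\ell$ has an orthogonal direct summand $U\otimes P$, with $U$ unimodular symplectic of rank $2h$. The closure of the image of $\Br_{2h+1}$ in $\prod_{\ell'\in\Sigma}\Sp(T_{\ell'})$ contains $\Sp(U)$, acting trivially on the complement of $U\otimes P$ and at the other primes.
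\end{lemma}

\begin{proof}
We work over $\C$. By Poincar\'e duality $T_\ell=H^1(\PP^1,\mathcal F)$, where $\mathcal F$ is the direct image of the local system $\rho_\ell$ on the complement of the branch points. Let $\Delta$ be a disc containing exactly the first $2h+1$ branch points. Over $\Delta$ the monodromy group is $\langle t\rangle$, so $\mathcal F$ has a direct summand $\mathcal P$ corresponding to $P$.

The monodromy of $\mathcal P$ along $\partial\Delta$ is $-1$. Hence $H^1_c(\Delta,\mathcal P)=H^1(\Delta,\mathcal P)$ is an orthogonal direct summand of $T_\ell$. It equals $U\otimes P$, where $U$ is the first cohomology of the double cover of $\Delta$ branched at these points. The generators $\sigma_1,\dots,\sigma_{2h}$ act on $U$ by transvections $\tau_1,\dots,\tau_{2h}$. By A'Campo \cite{ACampo}, these generate a group containing the level $2$ subgroup of $\Sp_{2h}(\Z)$, which is dense in $\Sp(U)$.

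Put $e=2|G|$, and let $\Delta_i\subset\Delta$ be a disc containing only the $i$th and $(i+1)$st branch points. On $T_\ell$, the operator $\sigma_i^e-1$ factors through the variation map $H^1(\Delta_i,\mathcal F)\to H^1_c(\Delta_i,\mathcal F)$. Extend scalars and decompose according to the eigenvalues $\zeta$ of $t$. For $\zeta=1$, both groups vanish. For $\zeta\ne\pm1$, the boundary monodromy $\zeta^2$ is nontrivial, so $H^1_c=H^1$. On this space $\sigma_i$ acts by the scalar $-\zeta^{\pm1}$, as in the reduced Burau representation of $\Br_2$. So the variation of $\sigma_i^e$ is zero there.

Only $\zeta=-1$ remains. Thus $\sigma_i^e$ acts as $\tau_i^e\otimes1$ on $U\otimes P$, and trivially on the complement. The same description shows that $\sigma_i^e$ is unipotent at every prime of $\Sigma$. Since $e$ is prime to $\ell$, the closure of the group generated by $\sigma_i^e$ contains the element which is $\tau_i\otimes1$ at $\ell$ and the identity at the other primes. These elements topologically generate $\Sp(U)$.
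\end{proof}

\begin{thm}\label{twisted}
Fix a nonempty subset $\Sigma'\subset\Sigma$ and finite $\OO_\ell$-modules $A_\ell\subset B_\ell$. There are constants $Q$ and $\kappa'>0$ such that, for every $q>Q$ and all large $n$,
$$\Big|\EE\prod_{\ell\in\Sigma'}\Phi_{B_\ell}(\gamma_\ell)\prod_{\ell\notin\Sigma'}N_{B_\ell}(\gamma_\ell)\Big|\le q^{-\kappa'n}.$$
\end{thm}

\begin{proof}
By \S2.4, it suffices to bound the average of the character of
$$M=\bigotimes_{\ell\in\Sigma'}(W_\ell\otimes M_{B_\ell,\xi_\ell})\otimes\bigotimes_{\ell\notin\Sigma'}M_{B_\ell,1}$$
for each of the finitely many choices of the $\xi_\ell$. We have $\dim\widetilde M\le C_0^n$ for a constant $C_0$.

Fix $\ell\in\Sigma'$. The tuples in $\XX$ generate $G$, so they involve a class $c_1$ on which $\det\rho_\ell=-1$. Let $t\in c_1$. The eigenvalues of $t$ other than $\pm1$ come in inverse pairs. So the kernel $P$ of $t+1$ has odd rank, and it is unimodular because $\ell\nmid|G|$. Choose $h$ as in Proposition \ref{noinv}, and put $b=2h|G|+1$.

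Colour $\widetilde M=\bigoplus_xM_x$ by the set of positions at which $x$ has an entry in $c_1$. The weight is at least $\eta n$. We claim that $\widetilde M$ is $b$-free.

Suppose the first $b$ entries of $x$ lie in $c_1$. We must show that a $\Br_b$-invariant vector has zero component in $M_x$, and for this we may replace $x$ by any $\Br_b$-translate. Some element $t$ occurs at least $2h+1$ times among the first $b$ entries. The braid move $(y,t)\mapsto(t,t^{-1}yt)$ lets us bring these copies to the front, one at a time. Then $\Br_{2h+1}$ fixes $x$. By Lemma \ref{local} and Proposition \ref{noinv}, it has no invariants in $M_x$. This proves the claim.

By Corollary \ref{linear}, \eqref{cells} and \eqref{trace}, the sum of the character over $Z(\F_q)$ has absolute value at most $(2C_0)^nq^{n-\kappa n/2}$. By Proposition \ref{ordinary}, $|Z(\F_q)|\ge q^n/2$ for large $q$. The theorem follows with $\kappa'=\kappa/4$.
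\end{proof}

\section{Applications}

\subsection{Joint distribution of cokernels and signs}

For $C\in Z(\F_q)$, put
$$X_\ell=\coker(F-\alpha_\ell\mid T_\ell\otimes\OO_\ell),\qquad D_\ell=\det(1-F/\alpha_\ell\mid T_\ell\otimes\OO_\ell).$$
Write $X=(X_\ell)_{\ell\in\Sigma}$ and $\sgn D=(\sgn D_\ell)_{\ell\in\Sigma}$. Let $k_\ell$ be the residue field of $\OO_\ell$, with order $s_\ell$ and quadratic character $\chi_\ell$.

\begin{thm}\label{joint}
The following hold uniformly in the $\alpha_\ell$.
\begin{itemize}
\item[(a)] $\Prob(D_\ell=0)\approx0$ for each $\ell$.
\item[(b)] For every $e\in\{\pm1\}^\Sigma$,
$$\sum_A\Big|\Prob(X\cong A,\ \sgn D=e)-2^{-|\Sigma|}\Prob(X\cong A)\Big|\approx0,$$
where $A=(A_\ell)$ runs over tuples of isomorphism classes of finite modules.
\item[(c)] For every $e\in\{0,\pm1\}^\Sigma$,
$$\Prob(\chi_\ell(D_\ell)=e_\ell\text{ for all }\ell)\approx\prod_\ell p_{s_\ell}(e_\ell).$$
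\end{itemize}
\end{thm}

\begin{proof}
We first show that no mass escapes. If $X_\ell$ needs $r$ or more generators, then $N_{k_\ell}\ge s_\ell^r-1$. If $X_\ell$ is not killed by $\ell^{r-1}$, then $N_{\OO_\ell/\ell^r}\ge s_\ell^r-s_\ell^{r-1}$. By Proposition \ref{ordinary} and \eqref{mu}, both functions have average $1+O_r(q^{-1/2})$. So for each $\delta>0$ there is a finite set of tuples $A$ which contains $X$ with probability at least $1-\delta$, once $q$ and $n$ are large. This proves (a), and reduces (b) to a single $A$.

By Fourier inversion on $\{\pm1\}^\Sigma$, it is now enough for (b) to show that
\begin{equation}\label{goal}
\EE\prod_\ell v_\ell\approx0,\qquad v_\ell=\begin{cases}u_{A_\ell}(\gamma_\ell)&\ell\in\Sigma',\\ |u_{A_\ell}(\gamma_\ell)|&\ell\notin\Sigma',\end{cases}
\end{equation}
for every nonempty $\Sigma'\subset\Sigma$. Fix $J$. Let $v_{\ell,J}$ be the approximation to $v_\ell$ in Lemma \ref{sieve}, and let $R_{\ell,J}$ be its error bound. Since $|v_\ell|\le|\Aut A_\ell|$,
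$$\Big|\prod_\ell v_\ell-\prod_\ell v_{\ell,J}\Big|\le\prod_\ell\big(|\Aut A_\ell|+R_{\ell,J}\big)-\prod_\ell|\Aut A_\ell|.$$
The right side is a finite linear combination of functions $\prod N_{B_\ell}$ with nonnegative coefficients. By Proposition \ref{ordinary}, \eqref{mu} and Lemma \ref{tail}, its average is
$$O_A(3^{-J/2})+O_{A,J}(q^{-1/2}).$$
By Theorem \ref{twisted}, $\EE\prod v_{\ell,J}\to0$ as $n\to\infty$, for each $q$ which is large in terms of $A$ and $J$. Choosing first $J$, then $q$, then $n$ large proves \eqref{goal}.

For (c), take $A=0$, so that $u_0(\gamma_\ell)=\chi_\ell(D_\ell)$. The same approximation is valid when $\Sigma'$ is empty. In that case Proposition \ref{ordinary} and \eqref{mu} give
$$\EE\prod_\ell v_{\ell,J}=\prod_\ell\sum_{j<J}\frac{(-1)^js_\ell^{-j}}{\prod_{i=1}^j(1-s_\ell^{-i})}+O_J(q^{-1/2}).$$
By Euler's identity the inner sum tends to $c(s_\ell)$ as $J\to\infty$. Hence $\EE\prod_\ell|\chi_\ell(D_\ell)|\approx\prod_\ell c(s_\ell)$.

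The indicator functions of $\chi_\ell=0$ and of $\chi_\ell=\pm1$ are $1-|\chi_\ell|$ and $\frac12(|\chi_\ell|\pm\chi_\ell)$. Expand their product over $\ell$. Applying the last formula and \eqref{goal} to the subsets of $\Sigma$ gives (c).
\end{proof}

\subsection{Central values and class numbers}

\begin{cor}\label{central}
Theorems \ref{main} and \ref{mainmod} hold.
\end{cor}

\begin{proof}
Take $\alpha_\ell=\sqrt q$. As $q$ varies, there are at most two possibilities for each $\OO_\ell$. We have $D_\ell=L(\frac12,\rho_\ell)$, and its valuation is the length of $X_\ell$. Apply Theorem \ref{joint}.
\end{proof}

\begin{cor}\label{classnumbers}
Theorem \ref{mainclass} holds.
\end{cor}

\begin{proof}
Take $G=S_d$, and let every $\rho_\ell$ be the standard representation of dimension $d-1$. Its determinant is the sign character. By the theorem of Clebsch and Hurwitz (see \cite[\S1]{EVW}), the covers whose local monodromies are all transpositions form a single family $Z$, which is balanced. Each simply branched cover $C'=C/S_{d-1}$ which is split at $\infty$ comes from exactly $d!$ points of $Z(\F_q)$, one for each labelling of its fibre at $\infty$.

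Here $T_\ell$ is the Tate module of $\mathrm{Jac}(C')$. Since $q\equiv1 \bmod \ell$, we may take $\alpha_\ell=1$. Then $D_\ell=h$, and $X_\ell$ is the $\ell$-part of the class group of $C'$. Apply Theorem \ref{joint}.
\end{proof}

\begin{remark}
Each twisted moment in Theorem \ref{twisted} tends to zero over a fixed field. The limit in $q$ is needed in Theorem \ref{joint} because the sieve uses modules $B$ of unbounded size. The hypothesis $\det\rho_\ell\ne1$ serves to produce the lattice $P$ of odd rank. We expect the theorems to hold for every nontrivial absolutely irreducible orthogonal $\rho_\ell$, but we have not proved this.
\end{remark}

\end{document}
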